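\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-uniqueness of optimal martingale transport]{Non-uniqueness of Optimal Martingale Transport in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghoussoub, Kim and Lim conjectured that the martingale coupling minimizing the expected Euclidean distance is unique if the first marginal is absolutely continuous and the two marginals are mutually singular. We show that uniqueness fails in every dimension $d\ge3$, even for marginals with disjoint compact supports. The same is true for the costs $|x-y|^\gamma$ with $\gamma$ close to $1$. A change of numeraire and three reflections reduce the construction to a small divisor problem for a pair of involutions. Its solution is a family of invariant circles of positive volume, along which mass can be exchanged at no cost.
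\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probabilities on $\R^d$ with finite first moments. A coupling $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$ is a \emph{martingale coupling} if $\pi_x$ has barycenter $x$ for $\mu$-a.e.\ $x$. We study the martingale version of Monge's problem,
\begin{equation}\label{eq:MOT}\tag{\sf MOT}
\text{minimize }\int|x-y|\,d\pi\quad\text{over all martingale couplings $\pi$ of $\mu$ and $\nu$},
\end{equation}
where $|\cdot|$ is the Euclidean norm. On the line the minimizer is unique as soon as $\mu$ has no atoms \cite[Theorem 7.4]{BJ}; see also \cite{HK}. Ghoussoub, Kim and Lim \cite[Conjecture 2]{GKL} proposed an extension to all dimensions: if $\mu$ is absolutely continuous and $\mu\wedge\nu=0$, then almost every $\pi_x$ is supported on the vertices of a simplex, and the minimizer is unique.

De March \cite{DM} disproved the first assertion. In his examples the minimizer is still unique, so they leave the second assertion undecided. We show that it is false from dimension three on.

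\begin{theorem}\label{thm:main}
Let $d\ge3$. There are probabilities $\mu,\nu$ on $\R^d$ with disjoint compact supports such that $\mu$ has a bounded density and the minimizers of \eqref{eq:MOT} form an infinite-dimensional convex set.
\end{theorem}

The construction does not rest on a special identity for the distance. It survives perturbations of the cost, including strictly concave ones.

\begin{theorem}\label{thm:power}
There is $\eps_0>0$ such that Theorem \ref{thm:main} holds for the cost $|x-y|^\gamma$ whenever $|\gamma-1|<\eps_0$.
\end{theorem}

We describe the idea in $\R^3$. Two minimizers differ by a signed measure whose conditional parts annihilate affine functions. We therefore send each $x$ to five points. Three of them lie on the plane $\{y_3=0\}$. After dividing the cost by the numeraire $y_3$, the other two are governed by a classical transport problem. We place these two near the mirrors $\{y_1=0\}$ and $\{y_2=0\}$, and look for dual functions which are even in the respective coordinate. The two reflections then induce two involutions of the $x$-space.

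The geometry can be chosen so that the product of these involutions is close to an irrational rotation. Equality in the dual problem at all five points becomes a small divisor equation, which we solve on a family of invariant circles of positive volume. Finally we take the eight mirror images of this family, and exchange mass on them with alternating signs. The exchange preserves both marginals and the cost.

\subsection{Related literature}
Martingale transport was introduced in \cite{BHP, GHT}. Under the hypotheses of the conjecture, uniqueness holds if $\nu$ has countable support \cite{GKL} and if both marginals are radially symmetric \cite{Lim1}. The latter result also covers $|x-y|^\gamma$ for $0<\gamma<1$. The \emph{maximizer} of the expected distance need not be unique \cite{GKL}. The first order condition in Definition \ref{def:conf} is taken from \cite{DM}.

Lim \cite[Example 2.9]{Lim2} reports a further counterexample to the conjecture. It comes from the vectorial problem, in which only the laws of the coordinates are prescribed. As far as we can tell, it does not give two minimizers of \eqref{eq:MOT} for fixed $\mu,\nu$ as above. Its optimality comes from agreement with the value of a one-dimensional problem, and for the Euclidean norm such an agreement confines the motion to parallel lines.

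The change of numeraire was brought to martingale transport by Campi, Laachir and Martini \cite{CLM}. We use it in the form studied by Huesmann and Stebegg \cite{HS}: the cost is divided by a positive affine function and the mass is multiplied by it. In classical transport, the role of cyclic chains in non-uniqueness is discussed by McCann and Rifford \cite{MR}. The formal normal form of a pair of involutions is due to Moser and Webster \cite{MW}, and our iteration follows the usual pattern of reversible KAM theory; see \cite{Sev} and, for pairs of involutions, \cite{SZ}. Since our involutions depend on the unknown dual functions, we give a complete proof.

\subsection{Outline}
Section \ref{sec:prel} fixes notation. In Section \ref{sec:conf} we find the five points. In Section \ref{sec:dual} we construct the dual functions and prove both theorems, using a proposition on invariant circles which is proved in Appendix \ref{app}. Section \ref{sec:end} lists the cases that we do not cover.

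\section{Preliminaries}\label{sec:prel}

\subsection{An optimality criterion}
We only need the elementary half of duality.

\begin{lemma}\label{lem:dual}
Let $\mu,\nu$ have compact support. Let $\psi$ be a bounded Borel function, and let $\ell_x$ be affine functions whose coefficients are bounded Borel functions of $x$. Suppose that
\begin{equation}\label{eq:dual}
|x-y|\ge\psi(y)+\ell_x(y)\qquad\text{on }\operatorname{supp}\mu\times\operatorname{supp}\nu .
\end{equation}
Then every martingale coupling concentrated on the set of equality is a minimizer.
\end{lemma}

\begin{proof}
Under any martingale coupling the right side has the same integral, namely $\int\psi\,d\nu+\int\ell_x(x)\,\mu(dx)$.
\end{proof}

\subsection{Configurations}
We work in $\R^3$, with standard basis $e_1,e_2,e_3$. Let $R_k$ change the sign of the $k$-th coordinate. Let $G$ be the group of order eight generated by $R_1,R_2,R_3$, and put $H=\{y_3=0\}$. Given a point $x_0$, write
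\[
r(y)=|y-x_0|,\qquad u(y)=\frac{y-x_0}{r(y)},\qquad C(y)=\frac{I-u(y)u(y)^T}{r(y)} .
\]
Thus $u$ and $C$ are the gradient and the Hessian of $r$.

\begin{definition}\label{def:conf}
A \emph{configuration} consists of three affinely independent points $p_1,p_2,p_3\in H$ and three distinct points $x_0,q_1,q_2\in\{y_3>0\}$, such that for some matrix $A$ and vector $b$
\[
u(z)=A(z-x_0)+b\qquad\text{for all }z\in Z:=\{p_1,p_2,p_3,q_1,q_2\}.
\]
\end{definition}

For a configuration, let $\sigma:Z\to\R$ be the unique function with
\[
\sum_{z\in Z}\sigma(z)\ell(z)=0\ \text{ for all affine }\ell,\qquad
\sigma(q_1)=\frac1{q_1\cdot e_3},\qquad\sigma(q_2)=-\frac1{q_2\cdot e_3}.
\]
Since $u$ is affine on $Z$, we also have $\sum_z\sigma(z)u(z)=0$. We put
\[
M(z)=A-C(z),\qquad M_k=M(q_k),\qquad\Pi_i=M(p_i)H .
\]
Throughout, $k$ ranges over $\{1,2\}$ and $i$ over $\{1,2,3\}$.

\section{Five Points and Three Mirrors}\label{sec:conf}

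The following proposition collects all the finite-dimensional information that we need.

\begin{proposition}\label{prop:conf}
There are a configuration and positive definite matrices $N_1,N_2$ with the following properties.
\begin{enumerate}[{\rm(C1)}]
\item The point $x_0$ is a convex combination of $Z$ with strictly positive weights. The six points have distinct $G$-orbits. The stabilizer of $x_0$ is trivial, that of $q_k$ is $\{I,R_k\}$, and that of $p_i$ is $\{I,R_3\}$.
\item Put $h=(u(q_1)\cdot e_1,\,u(q_2)\cdot e_2,\,0)$ and $K(y)=r(y)-h\cdot y$. Then $K(Rz)>K(z)$ for all $z\in Z$ and $R\in G$ with $Rz\ne z$.
\item The matrices $M_k$ are invertible. The $\Pi_i$ are planes with linearly independent normals $n_i$. Moreover $\sigma(p_1),\sigma(p_2)>0>\sigma(p_3)$.
\item The matrix $C(q_k)-N_k$ commutes with $R_k$, and
\[
W:=\sum_{z\in Z}\sigma(z)C(z)-\sum_k\sigma(q_k)M_kN_k^{-1}M_k^T
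\]
is positive definite.
\item Put $a_k=M_k^{-T}N_ke_k$ and $a_k^*=M_kN_k^{-1}e_k$. Then
\[
\Theta:=(a_1^*\cdot a_2)(a_2^*\cdot a_1)\in(0,1).
\]
The derivative of $\Theta$ with respect to the $(2,2)$ entry of $N_2$ is not zero, and $v:=a_1^*\times a_2^*$ is parallel to none of the $n_i$.
\end{enumerate}
\end{proposition}

We obtain such a configuration by perturbing an explicit degenerate one.

\subsection{A degenerate configuration}
In the plane $V=\{y_2=0\}$ consider
\begin{gather*}
x_0=(0,0,3),\qquad q_1=(0,0,9),\qquad q_2=(-8,0,3),\\
p_1=(4,0,0),\qquad p_0=(-27,0,0).
\end{gather*}
In the coordinates $(y_1,y_3)$ of $V$, set
\[
A|_V=\frac1{160}\begin{pmatrix}23&-4\\-1&28\end{pmatrix},\qquad
b=\frac1{160}\begin{pmatrix}24\\-8\end{pmatrix},\qquad r_*=\frac{96}{13}.
\]
Direct substitution gives $A(z-x_0)+b=u(z)$ for $z=p_1,q_1,q_2$, and
\[
A(p_0-x_0)+b=(p_0-x_0)/r_* .
\]
The sphere $\{r=r_*\}$ meets $H$ in a circle about the origin, and $p_0$ lies outside this circle. A secant through $p_0$ which is close to the upper tangent meets the circle in two points with $y_1<0<y_2$. Call them $p_2,p_3$, with $p_2$ between $p_0$ and $p_3$. Extend $A$ to $\R^3$ by $A(p_3-p_2)=(p_3-p_2)/r_*$. Then $A(y-x_0)+b=(y-x_0)/r_*$ along the whole secant, so we have a configuration. Its distances are
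\begin{equation}\label{eq:radii}
r(p_1)=5\ <\ r(q_1)=6\ <\ r(p_2)=r(p_3)=r_*\ <\ r(q_2)=8 .
\end{equation}

\begin{lemma}\label{lem:limit}
This configuration satisfies {\rm(C3)}. Moreover,
\begin{equation}\label{eq:beta}
M_2^{-1}M_1e_1=\big(-\tfrac5{27},\,0,\,-\tfrac4{27}\big),\qquad e_1\cdot M_1^{-1}M_2e_3=\tfrac34 .
\end{equation}
\end{lemma}

\begin{proof}
The weights $\frac19,-\frac13,\frac{30}{279},\frac{32}{279}$ at $q_1,q_2,p_1,p_0$ annihilate affine functions. Since $p_0=tp_2+(1-t)p_3$ with $t>1$, the signs of $\sigma$ are as claimed.

Both $M_k$ preserve $V$. On $\R^3/V$ they act as the scalars $1/r_*-1/r(q_k)\neq0$, and
\[
M_1|_V=\frac1{480}\begin{pmatrix}-11&-12\\-3&84\end{pmatrix},\qquad
M_2|_V=\frac1{160}\begin{pmatrix}23&-4\\-1&8\end{pmatrix}.
\]
This gives invertibility and \eqref{eq:beta}.

Write $u_i=u(p_i)$ and $r_i=r(p_i)$. The $u_i$ form a basis of $\R^3$. From $A(p_j-p_i)=u_j-u_i$ and $C(p_i)u_i=0$ we get
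\[
M(p_i)(p_j-p_i)=\Big(1-\frac{r_j}{r_i}\Big)u_j-\Big(1-\frac{r_j}{r_i}\,u_i\cdot u_j\Big)u_i .
\]
As $r_1\neq r_2=r_3$, it follows that $\Pi_2=\operatorname{span}(u_1,u_2)$ and $\Pi_3=\operatorname{span}(u_1,u_3)$, and that $\Pi_1$ is a plane not containing $u_1$. The three planes meet only in $0$, so their normals are independent.
\end{proof}

\subsection{Moving off the mirrors}

\begin{lemma}\label{lem:perturb}
Arbitrarily close to the degenerate configuration there are configurations which satisfy {\rm(C1)} and {\rm(C2)} and have $x_0=(\delta_1,\delta_2,3)$ with $\delta_1,\delta_2>0$.
\end{lemma}

\begin{proof}
First rotate about the $y_3$-axis by a small angle $\vartheta>0$. The second coordinates of $q_2,x_0,q_1,p_1$ become $-8\sin\vartheta,\,0,\,0,\,4\sin\vartheta$. Next make three changes which are much smaller than $\vartheta$: move $q_1$ in the direction $-e_1$, and move $p_2,p_3$ within $H$ so that $r(p_2)<r_*<r(p_3)$. Recompute $A,b$ from $p_1,p_2,p_3,q_1$. Since $M_2$ is invertible, the implicit function theorem gives a nearby solution $q_2$ of $u(y)=A(y-x_0)+b$. Finally translate parallel to $H$ so that $q_1\cdot e_1=q_2\cdot e_2=0$.

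Now $\delta_1,\delta_2>0$. The first coordinate is positive at $p_1$ and negative at $p_2,p_3,q_2$. The second coordinate is positive on $Z\setminus\{q_2\}$. This gives the statements on orbits and stabilizers. The weights $\sigma(z)(1/r(z)-1/r_*)$ are strictly positive, by \eqref{eq:radii} and the signs of $\sigma$. They satisfy
\[
\sum_z\sigma(z)\Big(\frac1{r(z)}-\frac1{r_*}\Big)(z-x_0)=\sum_z\sigma(z)u(z)-\frac1{r_*}\sum_z\sigma(z)(z-x_0)=0 .
\]
Hence (C1) holds.

For (C2), note that $h_k=-\delta_k/r(q_k)$. Fix $z=(z_1,z_2,z_3)\in Z$. For $|\xi_k|\le\delta_k$ put
\[
\varrho(\xi)=\big(|x_0|^2+|z|^2-2\xi_1z_1-2\xi_2z_2-6z_3\big)^{1/2},\qquad
\Phi(\xi)=\varrho(\xi)+\sum_k\frac{\xi_kz_k}{r(q_k)} .
\]
Then $K(\pm z_1,\pm z_2,z_3)=\Phi(\pm\delta_1,\pm\delta_2)$, and
\[
\partial_k\Phi=z_k\big(1/r(q_k)-1/\varrho\big).
\]
Here $\varrho$ is close to $r(z)$. By \eqref{eq:radii} and the signs of the coordinates found above, $\partial_k\Phi<0$ unless $z=q_k$, in which case $\partial_k\Phi=0$. This proves (C2) for $R$ in the group generated by $R_1,R_2$. It remains to observe that $K(R_3y)\ge K(y)$ for $y_3\ge0$, with strict inequality if $y_3>0$.
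\end{proof}

\subsection{The choice of Hessians}

\begin{proof}[Proof of Proposition \ref{prop:conf}]
We first arrange (C5) in the degenerate configuration, with $N_1=I$ and a matrix $N^*$ in place of $N_2$. Let $w\in V$ satisfy $w_1<0$, and let $\Delta>0$. Choose a positive definite matrix $N_V$ on $V$ with $N_Vw=-e_1/64$. Let $N^*$ be the symmetric matrix with $V\times V$ block $N_V$ and
\[
N^*e_2=(\Delta-w_1/64)\,e_2-e_1/64 .
\]
Its Schur complement is $\Delta$, so it is positive definite, and $(N^*)^{-1}e_2=(e_2-w)/\Delta$. By \eqref{eq:beta},
\[
\Theta=\big(M_2^{-1}M_1e_1\cdot N^*e_2\big)\big(e_1\cdot M_1^{-1}M_2(N^*)^{-1}e_2\big)
=\frac5{1728}\cdot\frac{e_1\cdot M_1^{-1}M_2(e_2-w)}{\Delta}.
\]
Again by \eqref{eq:beta}, the last numerator is positive for an open set of $w$ with $w_1<0$. On this open set the direction of $M_2(e_2-w)$ ranges over an open set of directions. So $M_1e_1\times M_2(e_2-w)$ takes infinitely many directions, and we can fix $w$ such that it is parallel to no $n_i$. Then we fix $\Delta$ so large that $\Theta<1$. Since $\partial_\Delta\Theta\ne0$, all of (C5) holds.

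Now take a sequence of configurations from Lemma \ref{lem:perturb} converging to the degenerate one. Eventually they satisfy (C3). Define $N_1$ from $I$ by replacing the off-diagonal entries of the first row and column by those of $C(q_1)$. Define $N_2$ from $\delta_2N^*$ by replacing the off-diagonal entries of the second row and column by those of $C(q_2)$. Then $C(q_k)-N_k$ commutes with $R_k$. For $j\neq k$ we have
\[
C(q_k)_{kj}=\delta_k\,\frac{u(q_k)\cdot e_j}{r(q_k)^2}.
\]
Hence $N_1\to I$ and $N_2/\delta_2\to N^*$. Property (C5) is open, and it is unaffected by multiplying $N_2$ by a positive scalar. So it holds eventually. Finally, $\sigma(q_2)$ tends to $-\frac13$ and $M_2N_2^{-1}M_2^T$ is bounded below by a positive multiple of $\delta_2^{-1}I$. The other terms of $W$ stay bounded, so $W$ is eventually positive definite.
\end{proof}

\begin{lemma}\label{lem:W}
There are positive semidefinite matrices $Q(p_i)$ with range $\Pi_i$ such that $W=\sum_i\sigma(p_i)Q(p_i)$.
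\end{lemma}

\begin{proof}
In the coordinates $\xi_i$ of the basis $(n_i)$, write the quadratic form $W$ as
\[
W_{33}\xi_3^2+2\xi_3(W_{13}\xi_1+W_{23}\xi_2)+W'(\xi_1,\xi_2),\qquad W_{33}>0 .
\]
Then $W=W_1+W_2-W_3$, where
\begin{gather*}
W_1=\tfrac12W_{33}\xi_3^2+2W_{23}\xi_2\xi_3+t\xi_2^2,\qquad
W_2=\tfrac12W_{33}\xi_3^2+2W_{13}\xi_1\xi_3+t\xi_1^2,\\
W_3=t(\xi_1^2+\xi_2^2)-W'.
\end{gather*}
For large $t$, the form $W_i$ is positive semidefinite with kernel $\R n_i$. Put $Q(p_i)=W_i/|\sigma(p_i)|$.
\end{proof}

\section{Dual Functions and Invariant Circles}\label{sec:dual}

Fix the data of Proposition \ref{prop:conf} and write $\Theta=\cos^2(\theta_*/2)$ with $0<\theta_*<\pi$. After a small change of the $(2,2)$ entry of $N_2$ we may assume that $\theta_*/\pi$ is irrational. Let $Q(p_i)$ be given by Lemma \ref{lem:W}, and put $Q(q_k)=M_kN_k^{-1}M_k^T$. Then
\begin{equation}\label{eq:balance}
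\sum_{z\in Z}\sigma(z)\big(C(z)-Q(z)\big)=0 .
\end{equation}

\subsection{Change of numeraire}
Put $N(q_k)=N_k$. Let $N(p_i)$ be the positive definite matrix on $H$ for which
\[
Q(p_i)=M(p_i)|_H\;N(p_i)^{-1}\,\big(M(p_i)|_H\big)^T .
\]
We define a function $\psi$ near $q_k$ in $\R^3$, and near $p_i$ in $H$. Near each $z\in Z$ it is the quadratic polynomial for which $K-\psi$ vanishes at $z$ together with its gradient, and has Hessian $N(z)$ there. By the definition of $h$ and by (C4), $\psi$ is $R_k$-invariant near $q_k$. Terms of order three and higher will be added to $\psi$ later. The definitions below always refer to the current $\psi$.

Choose small closed discs $D_i\subset H$ centered at $p_i$. For $x$ near $x_0$, the implicit function theorem gives an affine function $\ell^0_x(y)$ of $(y_1,y_2)$ and points $P_i(x)$, all analytic in $x$, such that
\begin{equation}\label{eq:plane}
|x-y|-\psi(y)-\ell_x^0(y)\ge0\quad\text{on }D_i,\qquad\text{with equality at }P_i(x).
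\end{equation}
Indeed, the three minima are non-degenerate and the $p_i$ are affinely independent. We have $\ell^0_{x_0}(y)=h\cdot y$ and $P_i(x_0)=p_i$.

Every affine function which agrees with $\ell_x^0$ on $H$ has the form $\ell^0_x(y)+gy_3$. For $y$ near $q_k$ put
\[
c(x,y)=\frac{|x-y|-\ell^0_x(y)}{y_3},\qquad\phi_k(y)=\frac{\psi(y)}{y_3}.
\]
Then \eqref{eq:dual} near $q_k$ becomes $c(x,y)-\phi_k(y)\ge g$, which is the dual constraint of a classical transport problem. Accordingly we set
\[
g_k(x)=\min_{y\text{ near }q_k}\big(c(x,y)-\phi_k(y)\big),
\]
and denote the minimizer by $T_k(x)$. Both are analytic near $x_0$, with $g_k(x_0)=0$ and $T_k(x_0)=q_k$. Equality can hold in \eqref{eq:dual} at all five points precisely when $g_1(x)=g_2(x)$.

\begin{lemma}\label{lem:second}
We have $g_1-g_2=O(|x-x_0|^3)$ and $DT_k(x_0)=-N_k^{-1}M_k^T$. The derivative $DP_i(x_0)$ has rank two and kernel $\R n_i$.
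\end{lemma}

\begin{proof}
Put $\ell^k_x(y)=\ell_x^0(y)+g_k(x)y_3$ and $F(x,y)=|x-y|-\psi(y)-\ell_x^k(y)$. Let $z\in\{p_1,p_2,p_3,q_k\}$. For all $x$ near $x_0$, the minimum of $F(x,\cdot)$ near $z$ is zero. Hence $\nabla_xF(x_0,z)=0$, that is, $\nabla_x\ell^k_x(z)=-u(z)$ at $x=x_0$. The four points are affinely independent, so
\[
\nabla_x\ell_x^k(y)\big|_{x=x_0}=-A(y-x_0)-b\qquad\text{for all }y .
\]
The right side does not depend on $k$, and therefore $\nabla g_1(x_0)=\nabla g_2(x_0)$.

It also follows that the mixed Hessian of $F$ at $(x_0,z)$ is $M(z)$, restricted to $H$ if $z=p_i$. The Hessian in $y$ is $N(z)$. This gives the statements on $DT_k$ and $DP_i$. Differentiating the vanishing minimum twice gives $F_{xx}(x_0,z)=Q(z)$, that is,
\[
D^2_x\ell^k_x(z)\big|_{x=x_0}=C(z)-Q(z).
\]
Now $\sigma$ annihilates the affine map $y\mapsto D_x^2\ell_x^2(y)$, and $\sigma(q_1)(\ell^1_x-\ell^2_x)(q_1)=(g_1-g_2)(x)$. Hence $D^2(g_1-g_2)(x_0)$ equals the left side of \eqref{eq:balance}.
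\end{proof}

\subsection{A pair of involutions}
The maps
\[
S_k=T_k^{-1}\circ R_k\circ T_k
\]
are analytic involutions near $x_0$. Their derivatives at $x_0$ are the reflections $I-2a_k(a_k^*)^T$, where $a_k^*\cdot a_k=1$. Since $0<\Theta<1$, the space $\R^3$ is the direct sum of $\R v$ and the plane spanned by $a_1,a_2$. On this plane both reflections are orthogonal for a suitable inner product. So there are linear coordinates $(\zeta,\lambda)\in\C\times\R$ centered at $x_0$, with $\lambda$-axis $\R v$, in which
\[
DS_1(x_0):(\zeta,\lambda)\mapsto(\bar\zeta,\lambda),\qquad
DS_2(x_0):(\zeta,\lambda)\mapsto(e^{i\theta_*}\bar\zeta,\lambda).
\]

\begin{lemma}\label{lem:split}
Every real homogeneous polynomial $E$ can be written as $E_1-E_2$, where $E_k$ is homogeneous of the same degree and invariant under $DS_k(x_0)$. If $E$ does not depend on $\lambda$, neither do the $E_k$.
\end{lemma}

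\begin{proof}
Write $\zeta=|\zeta|e^{i\alpha}$. The function $\cos j\alpha$ is invariant under the first reflection, and $\cos j(\alpha-\theta_*/2)$ under the second. For $j\geq1$ they span the same space as $\cos j\alpha$ and $\sin j\alpha$, because $\sin(j\theta_*/2)\ne0$.
\end{proof}

We record the effect of adding to $\phi_k$ a homogeneous polynomial of degree $m\ge3$ in $y-q_k$. Write it as $E_k\circ DT_k(x_0)^{-1}$. It is $R_k$-invariant if and only if $E_k$ is $DS_k(x_0)$-invariant. By the envelope theorem,
\begin{equation}\label{eq:envelope}
g_k\quad\text{changes by}\quad-E_k(x-x_0)+O(|x-x_0|^{m+1}).
\end{equation}

The fixed surfaces of $S_1$ and $S_2$ meet transversally in a curve $\Lambda$ through $x_0$, with tangent $v$. For $x\in\Lambda$ put
\[
\Theta(x)=\tfrac14\big(1+\operatorname{tr}DS_1(x)DS_2(x)\big),
\]
so that $\Theta(x_0)$ is the number $\Theta$ of (C5). The derivative of $\Theta(x)$ along $\Lambda$ at $x_0$, in the direction $v$, is called the \emph{twist}.

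\begin{lemma}\label{lem:twist}
We can add cubic terms to $\phi_k$, invariant under $R_k$, and to $\psi$ on the discs $D_i$, such that the twist is not zero and $g_1-g_2=O(|x-x_0|^4)$.
\end{lemma}

\begin{proof}
Cubic terms do not affect Lemma \ref{lem:second}. For $x\in\Lambda$, the number $\Theta(x)$ is determined by the matrices
\[
DT_k=-(c_{yy}-D^2\phi_k)^{-1}c_{yx},\qquad\text{evaluated at }(x,T_k(x)).
\]
Put $v_k=DT_k(x_0)v$. This vector is non-zero and orthogonal to $e_k$. By the chain rule, adding invariant cubic forms $G_k(y-q_k)$ to $\phi_k$ changes the twist by
\[
L_1(\partial_{v_1}G_1)+L_2(\partial_{v_2}G_2).
\]
Here the linear functional $L_k$ is the derivative of $\Theta$ with respect to the quadratic part of $\phi_k$. By (C5), $L_2(y_2^2)\ne0$. So a suitable multiple of $G_2(y)=(v_2\cdot y)\,y_2^2$ makes the twist non-zero.

It remains to remove the cubic part of $g_1-g_2$ without changing the twist. Two operations are available.

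First, add a cubic form $G(y-p_i)$ to $\psi$ on $D_i$. This changes $\ell_x^0$, and hence $c$, by $O(|x-x_0|^3)$, so the twist is unchanged. More precisely, up to order four, $\ell^0_x(p_i)$ changes by $-G(DP_i(x_0)(x-x_0))$ and the values at the other two $p_j$ do not change. Since $\sigma$ annihilates affine functions, $g_1-g_2$ changes by
\[
-\sigma(p_i)\,G\big(DP_i(x_0)(x-x_0)\big)+O(|x-x_0|^4).
\]
In the coordinates $\xi$ of the basis $(n_i)$, this produces every cubic form that does not involve $\xi_i$. Using all three discs we obtain every monomial except $\xi_1\xi_2\xi_3$.

Second, by (C5) there is a linear form $\omega$ with $\omega(v)=0$ and $\omega(n_i)\neq0$ for all $i$. The coefficient of $\xi_1\xi_2\xi_3$ in $\omega^3$ is not zero. By Lemma \ref{lem:split} and \eqref{eq:envelope}, we can add any multiple of $\omega^3$ to $g_1-g_2$ by means of invariant cubic forms with $\partial_{v_k}G_k=0$. These do not change the twist either.
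\end{proof}

\subsection{Invariant circles}
From now on $\psi|_{D_i}$, and hence $c$, is fixed. Lemma \ref{lem:split} allows us to remove every further Taylor coefficient of $g_1-g_2$, but the resulting series need not converge. The next proposition gives exact equality on a set of positive volume. Write $\T=\R/2\pi\mathbb Z$. For a function $\theta(s)$ of $s\in\R^2$, put
\begin{equation}\label{eq:iota}
\iota_1(\alpha,s)=(-\alpha,s),\qquad\iota_2(\alpha,s)=(\theta(s)-\alpha,s).
\end{equation}

\begin{proposition}\label{prop:kam}
Let $\eps>0$. There are closed balls $B_k$ centered at $q_k$ of radius less than $\eps$, and $R_k$-invariant functions $\tilde\phi_k\in C^2(B_k)$ with $|\tilde\phi_k-\phi_k(q_k)|<\eps$, for which the following holds. There are a compact set $\cP\subset\R^2$ of positive area, a continuous function $\theta$ on $\cP$, and Lipschitz maps
\[
\Xi:\T\times\cP\to\{|x-x_0|<\eps\},\qquad Y_k:\T\times\cP\to B_k
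\]
such that:
\begin{enumerate}[{\rm(i)}]
\item $\Xi$ is bi-Lipschitz onto its image;
\item for every $t\in\T\times\cP$, the minimum of $c(\Xi(t),\cdot)-\tilde\phi_k$ over $B_k$ is attained at $Y_k(t)$, and its value is the same for $k=1$ and $k=2$;
\item $R_kY_k=Y_k\circ\iota_k$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=3$. Choose the discs $D_i$ small, and apply Proposition \ref{prop:kam} with a still smaller $\eps$. Put $X=\Xi(\T\times\cP)$. For $x\in X$ let $g(x)$ be the common minimum in (ii), and put $\ell_x(y)=\ell_x^0(y)+g(x)y_3$. Redefine $\psi=y_3\tilde\phi_k$ on $B_k$.

\emph{The dual inequality.} By (C1), the sets $RX$, $R\in G$, are pairwise disjoint. Any two $G$-images of the five sets $D_i,B_k$ are equal or disjoint, and none of them meets $GX$. Each of the five sets has the same stabilizer as its center, and $\psi$ is invariant under it. So $\psi$ extends to a $G$-invariant function on the union $Y$ of all these images. We also put $\ell_{Rx}=\ell_x\circ R^{-1}$.

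Let $x=\Xi(t)$. By \eqref{eq:plane} and (ii), inequality \eqref{eq:dual} holds for $y$ in the five sets $D_i,B_k$, with equality at the five points
\begin{equation}\label{eq:five}
P_1(x),\ P_2(x),\ P_3(x),\ Y_1(t),\ Y_2(t).
\end{equation}
Any other $y\in Y$ is close to a point $Rz\ne z$ with $z\in Z$. Then $|x-y|-\psi(y)-\ell_x(y)$ is close to $K(Rz)-K(z)$, which is positive by (C2). By symmetry, \eqref{eq:dual} holds on $GX\times Y$.

\emph{The couplings.} By (C1), there are probabilities $\pi_t$ on the points \eqref{eq:five} with barycenter $\Xi(t)$, whose weights are continuous in $t$ and strictly positive. Let $\sigma_t$ be the signed measure on these points which annihilates affine functions and has masses
\[
\frac1{Y_1(t)\cdot e_3}\ \text{ at }Y_1(t),\qquad-\frac1{Y_2(t)\cdot e_3}\ \text{ at }Y_2(t).
\]
Let $dt$ be normalized Lebesgue measure on $\T\times\cP$, and write $t=(\alpha,s)$. For $f\in L^\infty(\cP)$ of small norm, define
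\[
\pi^f=\frac18\sum_{R\in G}(R\times R)_\#\int\delta_{\Xi(t)}\otimes\big(\pi_t+\det(R)f(s)\,\sigma_t\big)\,dt .
\]
This is a martingale coupling of its marginals. Its first marginal $\mu$ does not depend on $f$, and has a bounded density by (i).

We claim that the second marginal does not depend on $f$ either. Split $\int f(s)\sigma_t\,dt$ as $\eta_1+\eta_2+\eta_3$, where $\eta_k$ is carried by $B_k$ and $\eta_3$ by $H$. Clearly $\eta_3$ is $R_3$-invariant. The measure $f(s)\,dt$ is $\iota_k$-invariant, and $R_k$ preserves $y_3$. So (iii) shows that $\eta_k$ is $R_k$-invariant. Each of the three parts is thus invariant under an element of determinant $-1$, and hence
\[
\sum_{R\in G}\det(R)\,R_\#(\eta_1+\eta_2+\eta_3)=0 .
\]
This proves the claim. Call the common second marginal $\nu$.

The supports of $\mu$ and $\nu$ lie in the disjoint compact sets $GX$ and $Y$. By Lemma \ref{lem:dual}, every $\pi^f$ is a minimizer. The affine map $f\mapsto\pi^f$ is injective, because the sets $RX$ are disjoint. This proves the theorem for $d=3$.

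For $d>3$, multiply $\mu$ and $\nu$ by the uniform law on $[0,1]^{d-3}$, and extend $\pi^f$ by leaving the new coordinates fixed. Projection onto $\R^3$ does not increase distances, so \eqref{eq:dual} remains valid with the same $\psi$ and $\ell_x$. Equality holds under the extended couplings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Replace $u$ and $C$ by the gradient and the Hessian of $r^\gamma$, and put $K(y)=r(y)^\gamma-h\cdot y$. Start from the data of Proposition \ref{prop:conf}. For $\gamma$ near $1$, keep $x_0,p_1,p_2,p_3,q_1$, recompute $A,b$, and find $q_2$ by the implicit function theorem. Translate along $e_2$ so that $q_2\cdot e_2=0$. Adjust the off-diagonal entries in the $k$-th row and column of $N_k$ so that $C(q_k)-N_k$ commutes with $R_k$.

All these changes tend to zero as $\gamma\to1$, and the remaining requirements in (C1)--(C5) are open conditions. So (C1)--(C5) hold for $\gamma$ near $1$. Beyond these properties, the proof above uses only that the cost is an increasing function of $|x-y|$ which is analytic off the diagonal.
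\end{proof}

\section{Remaining Cases}\label{sec:end}

We do not treat $d=2$. Our $\mu$ lives on a Cantor family of circles, and our $\nu$ has a singular part on the plane $H$. We therefore make no claim about uniqueness when both marginals are absolutely continuous, or when $\mu$ has a smooth density.

\appendix

\section{Proof of Proposition \ref{prop:kam}}\label{app}

Let $L$ be a large integer. It is an absolute constant, fixed at the end of Section \ref{app:step}.

\subsection{An approximate solution}\label{app:formal}
In this subsection $O(m)$ denotes an analytic function vanishing to order $m$ at $x_0$. By Lemma \ref{lem:split} and \eqref{eq:envelope}, we can add invariant polynomials of degrees $4,\dots,L$ to $\phi_k$ so that $g_1-g_2=O(L+1)$. This does not change the $2$-jets of $T_k$, so it does not change the twist.

Next we find analytic coordinates $(\zeta,\lambda)$ and a real polynomial $\theta=\theta(|\zeta|^2,\lambda)$ with $\theta(0)=\theta_*$ such that, for $m=L+1$,
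\begin{equation}\label{eq:nf}
\zeta\circ S_1=\bar\zeta+O(m),\qquad\zeta\circ S_2=e^{i\theta}\bar\zeta+O(m),\qquad\lambda\circ S_k=\lambda+O(m).
\end{equation}
This is a real version of the normal form in \cite{MW}. It holds for $m=2$, and we pass from $m$ to $m+1$.

The function $\lambda_k=(\lambda+\lambda\circ S_k)/2=\lambda+O(m)$ is $S_k$-invariant. By Lemma \ref{lem:split}, $\lambda_1-\lambda_2=E_1-E_2+O(m+1)$ with $E_k$ of degree $m$ and invariant under $DS_k(x_0)$. The new coordinate $\lambda_1-E_1$ is invariant under both $S_k$ up to $O(m+1)$.

Similarly, put
\[
\zeta_1=\tfrac12\big(\zeta+\overline{\zeta\circ S_1}\big),\qquad\zeta_2=\tfrac12\big(\zeta+e^{i\theta}\,\overline{\zeta\circ S_2}\big).
\]
Both equal $\zeta+O(m)$, and $\zeta_k$ satisfies the relation for $S_k$ up to $O(m+1)$. Consider a monomial $\zeta^a\bar\zeta^b\lambda^l$. Its real multiples satisfy $E\circ DS_1(x_0)=\bar E$. Its multiples by $\R e^{i(1-a+b)\theta_*/2}$ satisfy $E\circ DS_2(x_0)=e^{i\theta_*}\bar E$. These two lines of coefficients span $\C$ unless $a=b+1$. Hence
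\[
\zeta_1-\zeta_2=E_1-E_2+i\zeta\,p(|\zeta|^2,\lambda)+O(m+1),
\]
where $E_k$ has degree $m$ and satisfies the $k$-th relation, and $p$ is real and $O(m-1)$. The new coordinate $\zeta_1-E_1=e^{ip}(\zeta_2-E_2)+O(m+1)$ satisfies \eqref{eq:nf} for $m+1$, with $\theta+2p$ in place of $\theta$.

On $\Lambda$ we have $\Theta(x)=\cos^2(\theta(0,\lambda)/2)+O(\lambda^2)$. Since the twist is not zero,
\begin{equation}\label{eq:twist}
\partial_\lambda\theta(0)\ne0 .
\end{equation}

Call the present potentials $\phi_k^0$. Choose the balls $B_k$ so small that $|\phi_k^0-\phi_k(q_k)|<\eps/2$ on $B_k$, and that $c(x,\cdot)-\phi_k^0$ is uniformly convex on $B_k$ for $x$ near $x_0$. Uniform convexity persists under $C^2$-small changes of $\phi_k^0$. So a critical point is always the unique minimizer.

\subsection{The inductive hypothesis}
Let $\rho_0>0$ be small, depending on $L$ and on all previous choices, and put $\rho_{n+1}=\rho_n^{3/2}$. Let $\Xi_0(\alpha,s)$ be the point with coordinates $\zeta=s_1e^{i\alpha}$, $\lambda=s_2$. Put $\theta_0(s)=\theta(s_1^2,s_2)$ and $Y_k^0=T_k\circ\Xi_0$.

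Starting from $\cP_{-1}=[\rho_0,2\rho_0]^2$, we shall construct functions $\theta_n$ and set
\begin{equation}\label{eq:dioph}
\cP_n=\big\{s\in\cP_{n-1}:\ |\sin(j\theta_n(s)/2)|\ge\rho_n^4\ \text{ for }1\le j\le\rho_n^{-2}\big\}.
\end{equation}
For $0<\kappa\le1$ define the complex domains
\[
\mathcal D_n(\kappa)=\big\{(\alpha,s)\in(\C/2\pi\mathbb Z)\times\C^2:\ |\operatorname{Im}\alpha|<\kappa\rho_n,\ \operatorname{dist}(s,\cP_n)<\kappa\rho_n^8\big\}.
\]
We call a holomorphic map \emph{real} if it is real at real points.

Stage $n$ consists of smooth $R_k$-invariant functions $\phi_k^n$ on $B_k$, and of real holomorphic maps $\theta_n(s),\Xi_n,Y_k^n$ defined near $\mathcal D_n(1)\cup(\T\times\cP_{n-1})$. Let $g_k,T_k$ be associated with $\phi_k^n$, and let $\iota_k$ be given by \eqref{eq:iota} with $\theta_n$. We require the following.
\begin{enumerate}[{\rm(I1)}]
\item At real points of $\mathcal D_n(1)$ we have $Y_k^n=T_k\circ\Xi_n$. The function $\phi_k^n\circ Y_k^n$, and hence also $g_k\circ\Xi_n$, extends holomorphically to $\mathcal D_n(1)$.
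\item $|(g_1-g_2)\circ\Xi_n|\le\rho_n^L$ on $\mathcal D_n(1)$, and $|R_kY_k^n-Y_k^n\circ\iota_k|\le\rho_n^L$ on $\mathcal D_n(\frac12)$.
\item If $n\ge1$, then $\|\phi_k^n-\phi_k^{n-1}\|_{C^2}\le\rho_{n-1}^{10}$. On $\mathcal D_n(1)\cup(\T\times\cP_{n-1})$, the differences $\theta_n-\theta_{n-1}$, $\Xi_n-\Xi_{n-1}$ and $Y_k^n-Y_k^{n-1}$ have supremum and Lipschitz constant at most $\rho_{n-1}^{10}$.
\end{enumerate}
Stage $0$ is provided by Section \ref{app:formal}.

The maps $\Xi_0$ and $Y_k^0$ are Lipschitz, and their inverses have Lipschitz constants $O(1/\rho_0)$. By (I3) the same is true of $\Xi_n$ and $Y_k^n$, uniformly in $n$, and the $\theta_n$ are uniformly Lipschitz. In particular, the image under $Y_k^n$ of a ball of radius $t$ contains a ball of radius $\rho_n^2t$. Moreover, $\iota_k$ maps $\mathcal D_n(\kappa)$ into $\mathcal D_n(\kappa+O(\rho_n^7))$.

\subsection{The inductive step}\label{app:step}
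We drop the index $n$ and put $\eta=\rho^L$. We write $O^*(a)$ for a quantity bounded by $\rho^{-C}a$, where the exponent $C$ is absolute. In particular $C$ does not depend on $n$ or $L$; multiplicative constants are absorbed by taking $\rho_0$ small. Each estimate below holds on $\mathcal D(\kappa)$ for an absolute $\kappa>0$, which decreases finitely many times. By Cauchy's estimates, derivatives of fixed order of an $O^*(a)$ function are again $O^*(a)$.

\begin{lemma}\label{lem:fourier}
Let $f=O^*(\eta)$ be real holomorphic on $\mathcal D(\kappa)$. On $\mathcal D(\kappa/2)$ it has decompositions
\begin{align*}
f&=f_1-f_2+O^*(\eta^2),&&f_k\circ\iota_k=f_k,\\
f&=f_0(s)+f_1-f_2+O^*(\eta^2),&&f_k\circ\iota_k=-f_k,
\end{align*}
in which $f_0,f_1,f_2$ are real holomorphic and $O^*(\eta)$.
\end{lemma}

\begin{proof}
Expand $f$ in a Fourier series in $\alpha$. The $j$-th coefficients are bounded by $2e^{-j\kappa\rho}\sup|f|$, so the terms with $j>\rho^{-2}$ contribute $O^*(\eta^2)$. For $1\le j\le\rho^{-2}$, the complex number $j\theta(s)$ is within $O(\rho^6)$ of its value at a point of $\cP$. Hence $|\sin(j\theta/2)|\ge\rho^4/2$ by \eqref{eq:dioph}. For the two decompositions use, respectively,
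\begin{align*}
\sin j\alpha&=\frac{\cos j(\alpha-\theta/2)-\cos(j\theta/2)\cos j\alpha}{\sin(j\theta/2)},\\
\cos j\alpha&=\frac{\cos(j\theta/2)\sin j\alpha-\sin j(\alpha-\theta/2)}{\sin(j\theta/2)} .
\end{align*}
The constant term goes into $f_1$ in the first case, and is $f_0$ in the second.
\end{proof}

\emph{Correcting the potentials.} By (I2), $\Sigma_k=Y_k^{-1}R_kY_k$ is a well-defined involution, and $\Sigma_k=\iota_k+O^*(\eta)$. Apply the first decomposition of Lemma \ref{lem:fourier} to $f=(g_1-g_2)\circ\Xi$. The function
\[
\hat f_k=\tfrac12(f_k+f_k\circ\Sigma_k)=f_k+O^*(\eta^2)
\]
is exactly $\Sigma_k$-invariant. So $F_k=\hat f_k\circ Y_k^{-1}$ is $R_k$-invariant.

Let $\chi_k$ be a smooth $R_k$-invariant function on $\R^3$ with $C^2$ norm $O^*(1)$, chosen as follows. It equals $1$ on the $\rho^{11}$-neighborhood of the set
\[
Y_k(\T\times\cP)\cup R_kY_k(\T\times\cP),
\]
and is supported in the $3\rho^{11}$-neighborhood of this set. The larger neighborhood lies in the domain of $F_k$. Define
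\[
\phi_k^{n+1}=\phi_k+\chi_kF_k .
\]
This function is $R_k$-invariant, and $\|\chi_kF_k\|_{C^2}=O^*(\eta)$.

By (I1), $\phi_k$ extends holomorphically to $Y_k(\mathcal D(1))$, and $c_y(\Xi,Y_k)=\nabla\phi_k(Y_k)$ there. Differentiating gives
\[
(c_{yy}-D^2\phi_k)\,DY_k=-c_{yx}\,D\Xi .
\]
So the Hessian $c_{yy}-D^2\phi_k$ and its inverse are $O^*(1)$. By the implicit function theorem, $c(\Xi,\cdot)-\phi_k-F_k$ has a real holomorphic critical point $\hat Y_k=Y_k+O^*(\eta)$. Its critical value is
\[
\hat g_k=g_k\circ\Xi-\hat f_k+O^*(\eta^2).
\]
Therefore
\begin{equation}\label{eq:newerror}
\hat g_1-\hat g_2=O^*(\eta^2).
\end{equation}
At real points within $2\rho^{12}$ of $\T\times\cP$, the cutoff $\chi_k$ equals $1$ near $\hat Y_k$. There $\hat Y_k$ and $\hat g_k$ are the minimizer and the minimum for $\phi_k^{n+1}$. The new involutions satisfy
\[
\hat\Sigma_k:=\hat Y_k^{-1}R_k\hat Y_k=\iota_k+O^*(\eta).
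\]

\emph{Correcting the coordinates.} The map $s^{(k)}=(s+s\circ\hat\Sigma_k)/2=s+O^*(\eta)$ is $\hat\Sigma_k$-invariant. Apply the first decomposition to the components of $s^{(1)}-s^{(2)}$, and put
\[
\tilde s=s^{(1)}-f_1=s^{(2)}-f_2+O^*(\eta^2).
\]
Since $f_k\circ\hat\Sigma_k=f_k+O^*(\eta^2)$, we get $\tilde s\circ\hat\Sigma_k=\tilde s+O^*(\eta^2)$ for both $k$.

Lift $\hat\Sigma_k$ to the universal cover, close to the maps \eqref{eq:iota}. The lifts are again involutions. Put
\[
\alpha^{(1)}=\tfrac12(\alpha-\alpha\circ\hat\Sigma_1),\qquad
\alpha^{(2)}=\tfrac12\big(\alpha-\alpha\circ\hat\Sigma_2+\theta(\tilde s)\big).
\]
Both differ from $\alpha$ by a periodic function which is $O^*(\eta)$. Moreover,
\[
\alpha^{(1)}\circ\hat\Sigma_1=-\alpha^{(1)},\qquad\alpha^{(2)}\circ\hat\Sigma_2=\theta(\tilde s)-\alpha^{(2)}+O^*(\eta^2).
\]
Apply the second decomposition to $\alpha^{(1)}-\alpha^{(2)}$, and put
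\[
\tilde\alpha=\alpha^{(1)}-f_1=\alpha^{(2)}+f_0-f_2+O^*(\eta^2),\qquad\theta_{n+1}=\theta+2f_0 .
\]
Then
\[
\tilde\alpha\circ\hat\Sigma_1=-\tilde\alpha+O^*(\eta^2),\qquad
\tilde\alpha\circ\hat\Sigma_2=\theta_{n+1}(\tilde s)-\tilde\alpha+O^*(\eta^2).
\]
Thus $U=(\tilde\alpha,\tilde s)=\mathrm{id}+O^*(\eta)$ conjugates $\hat\Sigma_k$, up to $O^*(\eta^2)$, to the maps \eqref{eq:iota} with $\theta_{n+1}$. We define
\[
\Xi_{n+1}=\Xi\circ U^{-1},\qquad Y_k^{n+1}=\hat Y_k\circ U^{-1}.
\]

\emph{Closing the induction.} Let $\kappa$ be the last domain constant. For small $\rho_0$ we have $\mathcal D_{n+1}(1)\subset\mathcal D_n(\kappa/2)$. The real points of $\mathcal D_{n+1}(1)$ lie within $\rho^{12}$ of $\T\times\cP_n$, which gives (I1). By \eqref{eq:newerror} and the approximate conjugacy, both errors in (I2) are $O^*(\eta^2)$.

The differences in (I3) are $O^*(\eta)$ on $\mathcal D_n(\kappa)$. So are their Lipschitz constants on $\mathcal D_n(\kappa/2)$. Indeed, two points of this set are either at distance at least $\kappa\rho^8/4$, or joined by a segment on which Cauchy's estimate applies.

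Only finitely many absolute exponents have occurred. Let $C$ bound all of them, including those needed for the compositions and inversions to be defined, and fix $L\ge2C+20$. Then
\[
\rho^{-C}\eta^2\le\rho^{3L/2}=\rho_{n+1}^L,\qquad\rho^{-C}\eta\le\rho^{10}.
\]
This completes the step.

\subsection{Passing to the limit}
Put $\cP=\bigcap_n\cP_n$. By \eqref{eq:twist} and (I3), there is $c_0>0$, independent of $n$ and $\rho_0$, such that
\[
|\theta_n(s_1,s_2)-\theta_n(s_1,s_2')|\ge c_0|s_2-s_2'|\qquad\text{on }\cP_{n-1}.
\]
The values of $\theta_n$ lie in an interval of length one. For each $j$, the set of $\theta$ in this interval with $|\sin(j\theta/2)|<\rho_n^4$ has measure $O(\rho_n^4)$, uniformly in $j$. Sum over $j\le\rho_n^{-2}$ and integrate in $s_1$. It follows that $\cP_{n-1}\setminus\cP_n$ has area $O(\rho_0\rho_n^2)$. The total area removed is therefore $O(\rho_0^3)$, while $\cP_{-1}$ has area $\rho_0^2$. So $\cP$ has positive area if $\rho_0$ is small.

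By (I3), $\phi_k^n$ converges in $C^2(B_k)$ to an $R_k$-invariant function $\tilde\phi_k$. On $\T\times\cP$, the maps $\theta_n,\Xi_n,Y_k^n$ converge uniformly to Lipschitz maps $\theta,\Xi,Y_k$, and $\Xi$ is bi-Lipschitz. Letting $n\to\infty$ in (I1) and (I2) gives statements (ii) and (iii) of Proposition \ref{prop:kam}. The bounds involving $\eps$ hold for small $\rho_0$. \qed

\begin{thebibliography}{99}

\bibitem{BHP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner, \emph{Model-independent bounds for option prices---a mass transport approach}, Finance Stoch. 17 (2013), 477--501.

\bibitem{BJ} M. Beiglb\"ock and N. Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. 44 (2016), 42--106.

\bibitem{CLM} L. Campi, I. Laachir and C. Martini, \emph{Change of numeraire in the two-marginals martingale transport problem}, Finance Stoch. 21 (2017), 471--486.

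\bibitem{DM} H. De March, \emph{Local structure of multi-dimensional martingale optimal transport}, arXiv:1805.09469.

\bibitem{GHT} A. Galichon, P. Henry-Labord\`ere and N. Touzi, \emph{A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options}, Ann. Appl. Probab. 24 (2014), 312--336.

\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim, \emph{Structure of optimal martingale transport plans in general dimensions}, Ann. Probab. 47 (2019), 109--164; arXiv:1508.01806.

\bibitem{HK} D. Hobson and M. Klimmek, \emph{Robust price bounds for the forward starting straddle}, Finance Stoch. 19 (2015), 189--214.

\bibitem{HS} M. Huesmann and F. Stebegg, \emph{Monotonicity preserving transformations of MOT and SEP}, arXiv:1609.04084.

\bibitem{Lim1} T. Lim, \emph{Optimal martingale transport between radially symmetric marginals in general dimensions}, arXiv:1412.3530.

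\bibitem{Lim2} T. Lim, \emph{Geometry of vectorial martingale optimal transportations and duality}, arXiv:1611.01496.

\bibitem{MR} R. J. McCann and L. Rifford, \emph{The intrinsic dynamics of optimal transport}, J. \'Ec. polytech. Math. 3 (2016), 67--98.

\bibitem{MW} J. Moser and S. Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. 150 (1983), 255--296.

\bibitem{Sev} M. B. Sevryuk, \emph{Reversible Systems}, Lecture Notes in Math. 1211, Springer, 1986.

\bibitem{SZ} L. Stolovitch and Z. Zhao, \emph{Geometry of hyperbolic Cauchy--Riemann singularities and KAM-like theory for holomorphic involutions}, arXiv:2203.14584.

\end{thebibliography}

\end{document}
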